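\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BF}{\boldsymbol{\Phi}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}

\title{\Large\bf A polynomial multiplier and\\
factorization of the Chebotarev-Khrapkov matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vector Riemann-Hilbert problem with the coefficient $G=\alpha_1I+\alpha_2Q$, where $Q$ is a $2\times2$ polynomial matrix of trace zero and any degree $d$, is solved without a Riemann surface. The essential singularity of Khrapkov's factors is removed by a polynomial multiplier whose $d-1$ parameters are the fixed point of an explicit contraction. This gives a short proof of Antipov's theorem on the general solution, with one necessary correction. The last part of that theorem, which infers solvability and uniqueness from the indices $\kappa_1,\kappa_2$ of the eigenvalues of $G$, is false as printed. We give a counterexample and find the exact numbers of free constants and solvability conditions. We also prove the printed conclusion for an open dense set of matrices $G$, and for every $G$ with $|\kappa_1+\kappa_2+2|\ge d-1$.
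\end{abstract}

\section{Introduction}

Mixed boundary value problems for elastic wedges \cite{khr} and for electromagnetic and acoustic waves \cite{dan}, \cite{as} often lead to the vector Riemann-Hilbert problem (RHP) $\BF^+=G\BF^-+\Bg$ with a coefficient of Chebotarev-Khrapkov type \cite{che}, \cite{khr},
\begin{equation}
G(t)=\alpha_1(t)I+\alpha_2(t)Q(t),\qquad Q^2=h^2fI .
\label{1.1}
\end{equation}
Here $Q$ is a polynomial matrix of trace zero, and $h$ and $f$ are polynomials, $f$ having simple zeros. Since such matrices commute, one can factorize $G$ by splitting its logarithm. Khrapkov \cite{khr} did so for $\deg f\le2$. For higher degrees the factors have an essential singularity. Daniele \cite{dan} proposed to cancel it by a rational multiplier, whose parameters must solve a nonlinear system. Moiseev \cite{moi} passed to a scalar problem on the surface $w^2=f(z)$, where the singularity is removed by Jacobi inversion \cite{zve}, \cite{as}. Pr\"ossdorf and Speck \cite{ps} treated matrices of this type with the help of rational approximation. For algebraic coefficients, Shanin \cite{sha} replaced Jacobi inversion by the numerical solution of differential equations.

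Antipov \cite{ant} removed the singularity by a Baker-Akhiezer function. His main theorem \cite[Section 5.4]{ant} has two parts, stated in terms of the indices $\kappa_1,\kappa_2$ of the eigenvalues of $G$.
\begin{itemize}
\item[(A)] The general solution is an explicit expression with finitely many constants, subject to finitely many linear conditions. The number of constants minus the number of conditions is $\kappa_1+\kappa_2+2$.
\item[(B)] If $\kappa_1+\kappa_2\ge-2$, the problem is always solvable and has $\kappa_1+\kappa_2+2$ free constants. Otherwise it is solvable under $-\kappa_1-\kappa_2-2$ conditions on $\Bg$, and the solution is unique.
\end{itemize}

Our purpose is to give an elementary proof. We obtain (A) with a formula that has no theta functions, and has fewer constants and conditions than the formula of \cite{ant}. Part (B) cannot be proved as printed. It follows from (A) only if the linear system for the constants has maximal rank, and this can fail already for $\deg f=4$. We determine exactly when (B) holds, and show that it holds generically.

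The method rests on one observation. Let $S$ be the matrix $Q$ transplanted to the unit circle. Khrapkov's factors are regular when finitely many Fourier coefficients of the $S$-component of the logarithm vanish. Since
\begin{equation}
\log(I+pS)^n=n\,pS+n\,O(p^2),
\label{1.2}
\end{equation}
any values of these coefficients can be cancelled by taking $n$ large and $p$ a small Laurent polynomial.

The use of a commuting multiplier is Daniele's idea. Dividing by a large integer and then taking a power is the device of a standard proof of Jacobi's inversion theorem \cite[\S21]{for}. The closest earlier work is that of C\^amara, dos Santos and dos Santos \cite{css}. Their middle factor is also a high power of a rational function, built from theta functions on the surface; see the account in \cite{cm}, where the elliptic case is simplified. What we add is the choice (\ref{1.2}), for which the nonlinear system is a small perturbation of the identity, and an elementary matrix that removes the indices. No theory of Riemann surfaces or of Fredholm operators is then needed. The passage from a polynomial matrix to a canonical one, and from there to the solution, is classical \cite{vek}; we include the proofs.

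Section 2 states the problem and moves it to the unit circle. In section 3 we take the logarithm of $G$ and write down Khrapkov's factors. Their singularity is removed in section 4. Section 5 gives the general solution, examines (B), and ends with the theorem.

\section{RHP on the unit circle}

Let $L$ be the real axis, and let $D^+$ and $D^-$ be the upper and lower half-planes. We write $\hat H(L)$ for the functions that are H\"older continuous on the closed line:
\[
|\alpha(t)-\alpha(t')|\le C\,|(t+i)^{-1}-(t'+i)^{-1}|^\mu\quad\text{for some } C,\mu>0 .
\]
This is the customary reading of the class used in \cite{ant}. Some uniformity at infinity is needed even for $G=I$, since otherwise a Cauchy integral may be unbounded. Let
\begin{equation}
G=\alpha_1I+\alpha_2Q,\qquad
Q=\begin{pmatrix} l_0&l_1\\ l_2&-l_0\end{pmatrix},\qquad
l_0^2+l_1l_2=h^2f,
\label{2.1}
\end{equation}
where $l_0,l_1,l_2$ are polynomials, $\alpha_1,\alpha_2l_j\in\hat H(L)$, and $\det G\ne0$ on $L$ and at infinity. The polynomial $h$ has degree $N$, the polynomial $f$ has $2\rho+2\ge2$ zeros, all simple, and neither vanishes on $L$. Put $d=\max_j\deg l_j$, so that $d\ge N+\rho+1$.

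We take a branch $\sqrt f$ whose cuts are bounded and avoid $L$, as is done implicitly in \cite{ant}. A remark in section 3 covers the case when there is no such branch. The eigenvalues $\lambda_{1,2}=\alpha_1\pm\alpha_2h\sqrt f$ have indices (winding numbers) $\kappa_1,\kappa_2$, and $\kappa_1+\kappa_2=\ind\det G$. The problem is the following.

{\it For a vector $\Bg\in\hat H(L)$, determine all bounded analytic vectors $\BF^\pm$ in $D^\pm$ that are $\hat H$-continuous up to $L$ and satisfy}
\begin{equation}
\BF^+(t)=G(t)\BF^-(t)+\Bg(t),\qquad t\in L.
\label{2.2}
\end{equation}
The normalizations $\det G(\infty)=1$ and $\Bg(\infty)=0$ made in \cite{ant} will not be needed.

The map $\zeta=(z-i)/(z+i)$ takes $L$ to the unit circle $\Gamma$, whose points we denote by $\tau$. It takes $D^+$ to the disc, $D^-$ to the exterior of the disc including $\zeta=\infty$, and $\hat H(L)$ to the H\"older functions on $\Gamma$. We keep the same letters for the transplanted functions. Set
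\[
S=(z+i)^{-d}Q,\qquad w=(z+i)^{-d}h\sqrt f,\qquad \Delta=w^2 .
\]
Since $z/(z+i)=(1+\zeta)/2$ and $1/(z+i)=(1-\zeta)/(2i)$, the matrix $S$ is a polynomial in $\zeta$ of degree at most $d$. As $S^2=\Delta I$, the function $\Delta$ is a polynomial too. The function $w$ is smooth on $\Gamma$ and can vanish there only at $\tau=1$, while $S(1)\ne0$ by the choice of $d$. Thus $S$ has no zero on $\Gamma$, and the H\"older continuity of $\alpha_2Q$ implies that
\[
G=aI+bS\qquad\text{with H\"older functions } a,\ b .
\]

Let $\CA$ be the set of all matrices $\phi I+\psi S$ with H\"older $\phi,\psi$. It is a commutative algebra which contains the inverses of its nonsingular elements. The eigenvalues of $\phi I+\psi S$ are $\phi\pm\psi w$. Separating the even and odd powers in the logarithmic series, we have, for $|p^2\Delta|<1$,
\begin{equation}
I+pS=\exp\Big\{\tfrac12\log(1-p^2\Delta)\,I+\sigma(p)S\Big\},\qquad
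\sigma(p)=\sum_{k=0}^\infty\frac{p^{2k+1}\Delta^k}{2k+1}.
\label{2.3}
\end{equation}

Besides Liouville's theorem, the argument principle and the contraction principle, we use the theorem of Sokhotski, Plemelj and Privalov \cite{mus}. It states that if $\phi$ is H\"older on $\Gamma$, then the Cauchy integral
\[
\CC\phi(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{\phi(\tau)\,d\tau}{\tau-\zeta}
\]
is H\"older continuous up to $\Gamma$ from either side, and its inner and outer limits satisfy $\CC^+\phi-\CC^-\phi=\phi$. Expanding the kernel gives
\begin{equation}
\CC\phi(\zeta)=-\sum_{k=1}^\infty\phi_{-k}\zeta^{-k}\quad(|\zeta|>1),\qquad
\phi_{k}=\frac1{2\pi i}\int_\Gamma\phi(\tau)\tau^{-k-1}d\tau .
\label{2.4}
\end{equation}

\section{Factors with an essential singularity}

We first remove the indices. Changing the sign of $w$ if necessary, assume that $\kappa_1\ge\kappa_2$. Choose $M>0$ with $|w(\tau)/w(-1)-1|\le M|\tau+1|$ on $\Gamma$, take $0<\eta<\min\{1,1/(2M)\}$, and put
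\begin{equation}
R_0(\zeta)=\zeta^{\kappa_2}\Big[(\zeta+1)I-\frac{\eta}{w(-1)}S(\zeta)\Big]^{\kappa_1-\kappa_2}.
\label{3.1}
\end{equation}
On $\Gamma$ we have $|\tau+1\mp\eta|\ge\eta$, and hence $|\tau+1|\le2|\tau+1\mp\eta|$. The eigenvalues $\tau+1\mp\eta w(\tau)/w(-1)$ of the bracket therefore differ from $\tau+1\mp\eta$ by at most $\eta M|\tau+1|<|\tau+1\mp\eta|$. So they do not vanish, and their indices are $1$ and $0$. Consequently, the eigenvalues of $R_0$ have indices $\kappa_1$ and $\kappa_2$.

Write $R_0^{-1}G=a_0I+b_0S$. Its eigenvalues $\mu_{1,2}=a_0\pm b_0w$ have index zero, and so have H\"older logarithms. If $w(1)=0$, then $\mu_1(1)=\mu_2(1)=a_0(1)\neq0$, and we choose the logarithms to agree at $\tau=1$. Define
\begin{equation}
u=\frac{\log\mu_1+\log\mu_2}2,\qquad v=\frac{\log\mu_1-\log\mu_2}{2w}.
\label{3.2}
\end{equation}
Both functions are H\"older. The only doubt is at $\tau=1$ when $w(1)=0$, and near that point $v=\sigma(b_0/a_0)$. Moreover,
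\begin{equation}
G=R_0\exp(uI+vS).
\label{3.3}
\end{equation}
Indeed, where $w\ne0$ the two sides act in the same way on the two eigenvectors of $S$, and the remaining point follows by continuity.

\medskip
{\it Remark.} If $\sqrt f$ has no branch of the kind assumed, take for $R_0$ the matrix $aI+bS$ with $a$ and $b$ replaced by uniformly close Laurent polynomials. Then $a_0$ is close to $1$ and $b_0$ is close to $0$, so (\ref{2.3}) with $p=b_0/a_0$ gives (\ref{3.3}). All that follows is unchanged, with $\kappa_1+\kappa_2$ read as $\ind\det G$.
\medskip

For any H\"older functions $U$ and $V$, Khrapkov's matrix
\begin{equation}
E(\zeta)=\exp\{\CC U(\zeta)\,I+\CC V(\zeta)\,S(\zeta)\}
\label{3.4}
\end{equation}
is analytic and nonsingular at all finite points off $\Gamma$. Its limit values belong to $\CA$, and $E^+[E^-]^{-1}=\exp(UI+VS)$. In general $E$ has an essential singularity at $\zeta=\infty$. But $S=O(\zeta^d)$, so by (\ref{2.4}) the matrix $E$ is analytic and nonsingular there too, provided that
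\begin{equation}
\Pi V=0,\qquad\text{where}\quad \Pi\phi=\sum_{k=1}^{d-1}\phi_{-k}\zeta^{-k}.
\label{3.5}
\end{equation}

\section{Polynomial multiplier}

We now arrange (\ref{3.5}) by extracting a factor $(I+pS)^n$ from the exponential in (\ref{3.3}). Here $p$ lies in the $(d-1)$-dimensional range of $\Pi$. In view of (\ref{2.3}), we have to solve
\begin{equation}
n\,\Pi\sigma(p)=\Pi v .
\label{4.1}
\end{equation}

For an absolutely convergent Fourier series put $\|\phi\|=\sum|\phi_k|$. This norm is submultiplicative, it dominates $\max_\Gamma|\phi|$, and $\|\Pi\phi\|\le\|\phi\|$. Let $c=\|\Delta\|^{1/2}$, and fix any positive integer
\begin{equation}
n\ge3c\,\|\Pi v\| .
\label{4.2}
\end{equation}
Equation (\ref{4.1}) says that $p$ is a fixed point of the map
\begin{equation}
T(p)=\frac1n\,\Pi v-\Pi\sum_{k=1}^\infty\frac{p^{2k+1}\Delta^k}{2k+1}.
\label{4.3}
\end{equation}
In the ball $\|p\|\le1/(2c)$ we have $\|p^{2k+1}-\tilde p^{\,2k+1}\|\le(2k+1)(2c)^{-2k}\|p-\tilde p\|$. Hence
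\[
\|T(p)-T(\tilde p)\|\le\sum_{k=1}^\infty4^{-k}\|p-\tilde p\|=\frac13\|p-\tilde p\|,\qquad
\|T(p)\|\le\frac1{3c}+\frac13\cdot\frac1{2c}=\frac1{2c}.
\]
Thus $T$ is a contraction of this ball, and the iterates $T^j(0)$ converge to a solution $p$ of (\ref{4.1}), with error at most $3^{-j}/(2c)$.

Since $|p^2\Delta|\le1/4$ on $\Gamma$, formula (\ref{2.3}) applies. Put
\begin{equation}
R=R_0(I+pS)^n,\qquad U=u-\frac n2\log(1-p^2\Delta),\qquad V=v-n\sigma(p).
\label{4.4}
\end{equation}
The functions $U$ and $V$ are H\"older, $\Pi V=0$, and $G=R\exp(UI+VS)$. All these matrices lie in $\CA$ and so commute. With $E$ given by (\ref{3.4}), we obtain
\begin{equation}
G=E^+R\,[E^-]^{-1}\quad\text{on }\Gamma .
\label{4.5}
\end{equation}
Here $E$ is analytic and nonsingular on both sides of $\Gamma$, including $\zeta=\infty$. The middle factor $R$ is a Laurent polynomial that is nonsingular on $\Gamma$.

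\section{Vector RHP}

\subsection{Canonical matrix of factorization}

Choose $s$ so that $Z=\zeta^sR$ is a polynomial matrix. We simplify $Z$ by row operations of two kinds.

First, suppose that $\det Z(\zeta_0)=0$ for some $|\zeta_0|>1$. Multiply $Z$ on the left by a constant nonsingular matrix so that the first row vanishes at $\zeta_0$, and divide that row by $\zeta-\zeta_0$. This removes one zero of $\det Z$. After finitely many steps all the zeros of $\det Z$ lie in $|\zeta|<1$.

Next, order the rows so that their degrees satisfy $n_1\ge n_2$. If their leading coefficient vectors are proportional, subtract from the first row a suitable constant times $\zeta^{n_1-n_2}$ times the second. This lowers $n_1+n_2$ and does not move the zeros of $\det Z$. After finitely many steps the leading vectors are independent. Then $K=\diag\{\zeta^{-n_1},\zeta^{-n_2}\}Z$ is analytic and nonsingular for $1\le|\zeta|\le\infty$.

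Each operation is a left multiplication by a matrix that is analytic and nonsingular for $|\zeta|\le1$. Let $W$ be the product of these matrices, and put $k_j=n_j-s$. Then
\[
WR=\Lambda K,\qquad \Lambda=\diag\{\zeta^{k_1},\zeta^{k_2}\},\qquad k_1\ge k_2 .
\]
Define
\begin{equation}
X=EW^{-1}\quad(|\zeta|<1),\qquad X=EK^{-1}\Lambda^{-1}\quad(|\zeta|>1).
\label{5.1}
\end{equation}
By (\ref{4.5}), $G=X^+[X^-]^{-1}$. The matrix $X$ is nonsingular at every finite point, up to $\Gamma$ from either side, and $X\Lambda$ is analytic and nonsingular at infinity. So $k_1$ and $k_2$ are the partial indices of $G$. The argument principle, applied to $\det X$ inside $\Gamma$ and to $\det(X\Lambda)$ outside, gives
\begin{equation}
k_1+k_2=\ind\det G=\kappa_1+\kappa_2 .
\label{5.2}
\end{equation}

\subsection{General solution}

Put $\Bq=(q_1,q_2)^T=[X^+]^{-1}\Bg$. Condition (\ref{2.2}) says that $X^{-1}\BF-\CC\Bq$ has no jump across $\Gamma$, that is,
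\begin{equation}
\BF=X\,(\CC\Bq+\BP)
\label{5.3}
\end{equation}
with an entire vector $\BP=(P_1,P_2)^T$. Since $X\Lambda$ is nonsingular at infinity, $\BF$ is bounded there if and only if $\CC q_j+P_j=O(\zeta^{k_j})$ for $j=1,2$. By Liouville's theorem and (\ref{2.4}), this means the following. If $k_j\ge0$, then $P_j$ is an arbitrary polynomial of degree at most $k_j$. If $k_j<0$, then $P_j=0$ and
\begin{equation}
\int_\Gamma q_j(\tau)\,\tau^m\,d\tau=0,\qquad 0\le m\le-k_j-2 .
\label{5.4}
\end{equation}
The numbers of constants and of conditions are, respectively,
\begin{equation}
\ell=\sum_{j=1}^2\max\{0,k_j+1\},\qquad \ell'=\sum_{j=1}^2\max\{0,-k_j-1\}.
\label{5.5}
\end{equation}
Different constants give different solutions. The conditions are linearly independent, even among vectors $\Bg$ that vanish at $\tau=1$, because $\Bq$ then runs through all H\"older vectors that vanish there. By (\ref{5.2}),
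\begin{equation}
\ell-\ell'=\kappa_1+\kappa_2+2 .
\label{5.6}
\end{equation}
This proves (A). It also shows that (B) holds if and only if $\ell\ell'=0$.

\subsection{When the indices of the eigenvalues determine solvability}

{\it A counterexample.} Let $d\ge2$ be even, and take
\begin{equation}
l_0=0,\quad l_1=\prod_{j=1}^d(z-ij),\quad l_2=\prod_{j=1}^d(z+ij),\qquad
G=\frac{i}{l_1}\,Q=\begin{pmatrix}0&i\\ i\,l_2/l_1&0\end{pmatrix}.
\label{5.7}
\end{equation}
Here $h=1$, $f=l_1l_2>0$ on $L$, and $\det G(\infty)=1$, so all the hypotheses of \cite{ant} hold. The eigenvalues are $\pm i\sqrt f/l_1$, whence $\kappa_1=\kappa_2=-d/2$.

The constant vectors $\BF^+=(i,0)^T$ and $\BF^-=(0,1)^T$ solve the homogeneous problem. On the other hand, for $\Bg=(0,1/l_1)^T$ the second row of (\ref{2.2}) reads
\[
\frac{\Phi_2^+}{l_2}-\frac{i\,\Phi_1^-}{l_1}=\frac1f .
\]
By Cauchy's theorem each term on the left has integral zero over $L$, while the right side is positive. So there is no solution for this $\Bg$, and $\ell\ell'\ne0$. For $d=2$, statement (B) would give exactly one solution for every $\Bg$. Thus both its existence and its uniqueness assertions fail.

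\medskip
{\it A bound for the exceptions.} Consider the Lax matrix $Y=X^{-1}SX$, which is also used in \cite{sha}. It has no jump across $\Gamma$, because $G$ commutes with $S$. Near infinity
\[
Y=\Lambda\,(X\Lambda)^{-1}S\,(X\Lambda)\,\Lambda^{-1},
\]
so $Y$ is a polynomial matrix and $Y_{21}=O(\zeta^{d+k_2-k_1})$. Now $Y^2=\Delta I$ gives $\Delta=Y_{11}^2+Y_{12}Y_{21}$. Since $f$ is not the square of a rational function, neither is $\Delta$. Therefore $Y_{21}\not\equiv0$, and $k_1-k_2\le d$.

If $\ell\ell'\ne0$, then $\ell=k_1+1\ge1$ and $\ell'=-k_2-1\ge1$. It follows that
\begin{equation}
\ell+\ell'\le d,\qquad |\kappa_1+\kappa_2+2|=|\ell-\ell'|\le d-2 .
\label{5.8}
\end{equation}
Example (\ref{5.7}) attains the last bound.

\medskip
{\it The generic case.} We adapt to the algebra $\CA$ the stability argument for partial indices (cf.\ \cite{gk}). Let $\tilde G=G(I+B)$, where $B\in\CA$ and $\beta=\max_\Gamma|B|$ is small. Then $\ind\det\tilde G=\ind\det G$. Let $\tilde\ell$ be the number $\ell$ for $\tilde G$.

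A solution $\BF$ of the homogeneous problem for $\tilde G$ solves (\ref{2.2}) with $\Bg=GB\BF^-$. It therefore has the form (\ref{5.3}) with $\Bq=[X^-]^{-1}B\BF^-$. In the norm of $L^2(\Gamma)$, formula (\ref{2.4}) gives $\|\CC^-\Bq\|_2\le\|\Bq\|_2=O(\beta\|\BF^-\|_2)$. For small $\beta$ we conclude that
\begin{equation}
\|\BF^--X^-\BP\|_2=O(\beta\|\BP\|_2).
\label{5.9}
\end{equation}
The linear map $\BF\mapsto\BP$ is thus injective, and $\tilde\ell\le\ell$. By (\ref{5.6}), we always have $\ell\ge\max\{0,\kappa_1+\kappa_2+2\}$, with equality exactly when $\ell\ell'=0$. Hence the condition $\ell\ell'=0$ is open.

Suppose now that $\ell\ell'\neq0$, so that $k_1\ge0$ and $k_2\le-2$. Let $y\zeta^r$ be a nonzero term of $Y_{21}$, and take $B=\varepsilon\tau^{-r-1}S$. If the admissible vector $\BP=(1,0)^T$ came from a solution $\BF$, then (\ref{5.9}) would give
\[
\int_\Gamma q_2\,d\tau=\varepsilon\int_\Gamma\tau^{-r-1}Y_{21}\,d\tau+O(\varepsilon^2)=2\pi i\,y\,\varepsilon+O(\varepsilon^2).
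\]
For small $\varepsilon\ne0$ this contradicts (\ref{5.4}). So the map $\BF\mapsto\BP$ is not onto, and $\tilde\ell<\ell$. Finitely many such perturbations, each as small as we please, lead to $\ell\ell'=0$.

\subsection{Summary of the solution}

The preceding sections prove the following statement.

\medskip
{\sl Theorem. Let $G$ be a nonsingular matrix (\ref{2.1}) on the closed real axis $L$, with $\alpha_1,\alpha_2l_j\in\hat H(L)$ and $d=\max_j\deg l_j$. Suppose that $f$ has $2\rho+2\ge2$ zeros, all simple, and that $hf$ does not vanish on $L$. Let $\kappa_1,\kappa_2$ be the indices of the eigenvalues of $G$. Define $X$ by (\ref{3.1}), (\ref{3.2}), (\ref{3.4}), (\ref{4.2})--(\ref{4.4}) and (\ref{5.1}), and define $\ell,\ell'$ by (\ref{5.5}).

{\rm(i)} The problem (\ref{2.2}) is solvable if and only if $\Bg$ satisfies the $\ell'$ independent conditions (\ref{5.4}). Its general solution is then (\ref{5.3}) and has $\ell$ free constants. Moreover, $\ell-\ell'=\kappa_1+\kappa_2+2$.

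{\rm(ii)} Let $\ell\ell'=0$. If $\kappa_1+\kappa_2\ge-2$, the problem is solvable for every $\Bg$ and has $\kappa_1+\kappa_2+2$ free constants. If $\kappa_1+\kappa_2<-2$, it is solvable if and only if $\Bg$ satisfies $-\kappa_1-\kappa_2-2$ conditions, and the solution is unique. When $\ell\ell'\ne0$, these conclusions are false.

{\rm(iii)} We have $\ell\ell'=0$ whenever $|\kappa_1+\kappa_2+2|\ge d-1$. For each $Q$, we also have $\ell\ell'=0$ on a set of matrices $G$ that is open and dense, in the uniform norm, among the nonsingular matrices (\ref{2.1}). For the matrices (\ref{5.7}), $\ell\ell'\ne0$ and $|\kappa_1+\kappa_2+2|=d-2$.}

\medskip
It remains to compare the counts. The formula of \cite{ant} has a number $\kappa$ of constants and $\kappa'=\kappa-\kappa_1-\kappa_2-2$ conditions. Each of these numbers depends on the chosen representation, and only their difference belongs to the problem. In \cite{ant} it is assumed that $d\le2N+2\rho+2$, and each of the three values of $\kappa$ listed there is at least
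\[
2N+3\rho+3+\max\{0,\kappa_1\}+\max\{0,\kappa_2\}.
\]
By (\ref{5.6}) and (\ref{5.8}), $\ell\le\max\{\kappa_1+\kappa_2+2,\,d-1\}<\kappa$, and so also $\ell'<\kappa'$. A representation with exactly $\kappa$ constants and $\kappa'$ conditions is obtained by allowing $\kappa-\ell$ higher powers in $P_1$ and requiring their coefficients to vanish.

\section*{Conclusions}

The Chebotarev-Khrapkov matrix has been factorized, for a polynomial matrix $Q$ of any degree, by two scalar Cauchy integrals, a contraction in $d-1$ variables, and row operations on a polynomial matrix. The contraction does the work of the abelian integrals, the theta functions and the Jacobi inversion problem. The construction needs no assumption of general position, and no separate treatment of the zeros of $h$ and $l_1$ or of the relative degrees of the entries of $Q$. Its cost is that the exponent $n$, and with it the number of row operations, grows with $\|\Pi v\|$.

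The difference between the numbers of free constants and of solvability conditions is always $\kappa_1+\kappa_2+2$. The numbers themselves are given by the partial indices, which the construction supplies. They have the values stated in \cite{ant} for generic $G$ and whenever $|\kappa_1+\kappa_2+2|\ge d-1$, but not always.

\end{document}
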